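\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Morse index and minimality of saddle-shaped solutions]
{Morse index and minimality of saddle-shaped solutions to bistable diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be the saddle-shaped solution of $-\Delta u=f(u)$ in $\R^{2m}$, with $f$ in the bistable class of Cabr\'e and Terra. They proved that $u$ has infinite Morse index in dimensions $4$ and $6$. For $f(u)=u-u^3$, Lee and Sarnataro recently proved that $u$ is a global minimizer if $2m\ge8$.

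We show that in dimensions $4$ and $6$ the Morse index of $u$ in $B_R$ is $\frac{\sqrt7}{2\pi}\log R+O(1)$, and that this is a lower bound for every bounded solution vanishing on the Simons cone. For $2m\geq8$ we prove that $u$ is a global minimizer for every $f$ in the class, with a quadratic energy gap of optimal order. Moreover, $u$ is then the only solution, minimizing or not, whose interface approaches the cone faster than the Hardt--Simon leaves.
\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this article is the saddle-shaped solution of the bistable equation
\begin{equation}\label{eq}
-\Delta u=f(u)\quad\text{in }\R^n,\qquad n=2m\ge4 .
\end{equation}
We determine how unstable it is in dimensions $4$ and $6$, and how strongly it minimizes the energy in all higher dimensions.

The problem comes from the conjecture of De Giorgi on monotone solutions of the Allen--Cahn equation, which is \eqref{eq} with $f(u)=u-u^3$. Global minimizers of that equation are one-dimensional if $n\le7$, by Savin's theorem \cite{Sa}. This fails for $n\geq 8$, as shown by Liu, Wang, and Wei \cite{LWW1} after work of Pacard and Wei \cite{PW}. The threshold reflects the behavior of the Simons cone, which minimizes area exactly when $2m\ge8$ \cite{BGG}. For $x=(x^1,x^2)\in\R^m\times\R^m$ we write
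\[
s=|x^1|,\qquad t=|x^2|,\qquad y=\frac{s+t}{\sqrt2},\qquad z=\frac{s-t}{\sqrt2}.
\]
The Simons cone $\cC=\{z=0\}$ bounds the set $\cO=\{z>0\}$, and $|z|$ is the distance to $\cC$.

We keep the hypotheses of Cabr\'e and Terra \cite{CT2}. Thus $f\in C^1(\R)$ and, for some $M>0$ and with $G(\rho)=\int_\rho^Mf$,
\begin{equation}\label{H}
\left\{\begin{array}{l}
f\text{ is odd};\\
G\ge0\text{ in }\R\text{ and }G>0\text{ in }(-M,M);\\
f'\text{ is strictly decreasing in }(0,M).
\end{array}\right.
\end{equation}
Examples are $u-u^3$, $\sin(\pi u)$, and $u-|u|^{p-1}u$ with $p>1$. The energy and its second variation are
\[
\cE(w,\Omega)=\int_\Omega\Big\{\frac12|\nabla w|^2+G(w)\Big\}dx,\qquad
Q_w(\xi)=\int\big\{|\nabla\xi|^2-f'(w)\xi^2\big\}dx .
\]

\begin{definition}
A \emph{saddle-shaped solution}, or saddle solution, is a bounded solution $u=u(s,t)$ of \eqref{eq} with $u>0$ in $\cO$ and $u(s,t)=-u(t,s)$.

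The \emph{Morse index} $\ind(w,\Omega)$ of a solution $w$ in an open set $\Omega$ is the supremum of the dimensions of the subspaces of $C^1_c(\Omega)$ on which $Q_w$ is negative definite. The solution is \emph{stable} in $\Omega$ if this index is zero. It is a \emph{global minimizer} if no compactly supported perturbation lowers its energy.
\end{definition}

A saddle solution exists in every even dimension \cite{CT1}. Cabr\'e \cite{C} proved that it is unique when $f$ is slightly smoother, and Proposition~\ref{asym} below covers all $f$ satisfying \eqref{H}. The following is the main theorem of \cite{CT2}. Its four-dimensional analogue is in \cite{CT1}.

\begin{theorem}[\textbf{Cabr\'e--Terra \cite{CT2}}]\label{thCT}
Let $f$ satisfy \eqref{H} and $2m=6$. A bounded solution of \eqref{eq} that vanishes on $\cC$ and is positive in $\cO$ is unstable outside every compact set, and thus has infinite Morse index.
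\end{theorem}

For smooth $f$, infinite Morse index in low dimensions is now understood in much greater generality; see Florit-Simon \cite{FS}, Liu, Luo, Wang, Wei, Wei, and Wu \cite{LLW}, and also \cite{LZ,O}. These works concern stable or finite index solutions. As far as we know, the rate at which the index of the saddle solution diverges had not been determined.

In high dimensions, Cabr\'e \cite{C} proved stability of the saddle solution for $2m\ge14$, when $f\in C^{2,\theta}$ and $f''<0$ in $(0,M)$. For $u-u^3$, stability in dimensions $8$, $10$, and $12$ was announced in \cite{LWW2}. Minimality, which is asked for in Open Question 2 of \cite{CT2}, was very recently proved for this same nonlinearity. To state the result, note that $|x|^{-\gamma}$ is a Jacobi field of $\cC$ if and only if
\begin{equation}\label{roots}
\gamma^2-(n-3)\gamma+n-2=0 .
\end{equation}
The discriminant $n^2-10n+17$ equals $-7$ both for $n=4$ and for $n=6$. For $n\ge8$ there are two real roots
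\[
1<\alpha<\beta,\qquad \alpha+\beta=n-3 ,
\]
and the Hardt--Simon minimal leaves approach $\cC$ at the rate $|x|^{-\alpha}$.

\begin{theorem}[\textbf{Lee--Sarnataro \cite{LS}}]\label{thLS}
Let $f(u)=u-u^3$ and $2m\ge8$. Then the saddle solution is a global minimizer. Up to sign, it is the only global minimizer whose two phases are separated, outside a compact set, by a graph over $\cC$ of height $o(|x|^{-\alpha})$.
\end{theorem}

Our first result sharpens Theorem~\ref{thCT} to the exact growth of the index, and removes its positivity assumption.

\begin{theorem}\label{index}
Let $f$ satisfy \eqref{H}, let $2m\in\{4,6\}$, and let $u$ be the saddle solution.
\begin{enumerate}
\item[(a)] As $R\to\infty$,
\[
\ind(u,B_R)=\frac{\sqrt7}{2\pi}\log R+O(1).
\]
\item[(b)] For each compact set $K$ there is a constant $C_K$ such that every bounded solution $w$ of \eqref{eq} vanishing on $\cC$ satisfies
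\[
\ind(w,B_R\setminus K)\ge\frac{\sqrt7}{2\pi}\log R-C_K\qquad\text{for all }R\ge1 .
\]
\item[(c)] The negative spectrum of $-\Delta-f'(u)$ in $L^2(\R^{2m})$ consists of eigenvalues $\lambda_1\le\lambda_2\le\cdots$, repeated according to multiplicity, with
\[
C^{-1}e^{-4\pi j/\sqrt7}\le-\lambda_j\le Ce^{-4\pi j/\sqrt7}\qquad\text{for all }j\geq1.
\]
Their eigenfunctions depend only on $s$ and $t$.
\end{enumerate}
\end{theorem}

Our second result settles the question of minimality for the whole class \eqref{H}. For general $f$, even stability seems to have been open in dimensions $8$, $10$, and $12$.

\begin{theorem}\label{minim}
Let $f$ satisfy \eqref{H} and $n=2m\ge8$. Then the saddle solution $u$ is a global minimizer. In addition:
\begin{enumerate}
\item[(a)] Let $\Omega$ be a bounded open set, and let $w\in H^1(\Omega)$ satisfy $|w|\le M$, $-\Delta w\le f(w)$ in $\Omega$, and $(w-u)^+\in H^1_0(\Omega)$. Then $w\le u$. The analogous statement holds for supersolutions. In particular, $u$ is the only solution of its Dirichlet problem in $\Omega$ with values in $[-M,M]$.
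\item[(b)] There is $c=c(f,m)>0$ such that, for all $R\ge1$ and all $w\in u+H^1_0(B_R)$ with $|w|\le M$,
\begin{equation}\label{gap}
\cE(w,B_R)-\cE(u,B_R)\ge\frac{c}{R^{n+1}}\Big(\int_{B_R}|w-u|\,dx\Big)^2 .
\end{equation}
The power of $R$ is optimal.
\end{enumerate}
\end{theorem}

Inequality \eqref{gap} is the diffuse counterpart of an inequality of De Philippis and Maggi \cite{DM} for the Simons cone. Our third result shows that the uniqueness in Theorem~\ref{thLS} requires neither minimality nor stability.

\begin{theorem}\label{liou}
Let $f$ satisfy \eqref{H} and $2m\ge8$. Let $w$ be a solution of \eqref{eq} with $|w|\le M$. Assume that, for some nonnegative function $d(r)=o(r^{-\alpha})$,
\[
z\,w(x)>0\qquad\text{whenever $|x|$ is large and }|z|>d(|x|).
\]
Then $w$ is the saddle solution.
\end{theorem}

The rate is optimal: for $u-u^3$, the minimizers of \cite{LWW1} show that $o(r^{-\alpha})$ cannot be replaced by $O(r^{-\alpha})$.

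Let us describe the proofs and their sources. For Theorem~\ref{index} we show that the test functions $\eta(y)u_z$ of \cite{CT2} account for all but boundedly many negative directions. Projecting on the translation mode is a familiar way to compute an index; see \cite{dPKW}. It leads here to an operator with an inverse square potential, for which logarithmic counting laws are classical \cite{KS}.

For Theorems~\ref{minim} and \ref{liou} we use a key idea of Lee and Sarnataro \cite{LS}. They split a solution into its odd and even parts with respect to $\cC$, find the signs of the four first derivatives of these parts, and insert them in the conservation law for the stress-energy tensor. They do so for entire minimizers of the Allen--Cahn equation, relying on the families of \cite{LWW1} and on fine expansions at infinity.

We apply the idea instead to the \emph{maximal solution of a Dirichlet problem with a constant forcing term} in $\{y<R\}$. The four signs then follow from the concavity of $f$ alone, and the boundary term in the conservation law has a favorable sign. Hence no family of entire solutions is needed. Maximality is what lets us treat solutions that are not minimizers, and the forcing term is what gives \eqref{gap} and Theorem~\ref{liou}.

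We do not settle the following problem, which is discussed in \cite{LS}.

\medskip
\noindent\textbf{Open Question.} For $2m\ge8$, is the graph of $u$ a leaf of a continuous foliation of $\R^{2m}\times(-M,M)$ by graphs of solutions?
\medskip

Section 2 collects known facts, and Section 3 gives a rate for the asymptotic behavior of $u$. Theorem~\ref{index} is proved in Section 4. Section 5 studies the forced problem. Theorems~\ref{minim} and \ref{liou} are proved in Sections 6 and 7.

\section{Preliminaries}

From now on $f$ satisfies \eqref{H}. It follows that $f(0)=f(M)=0$, $f>0$ in $(0,M)$, $f'(M)<0<f'(0)$, and
\begin{equation}\label{conc}
f'(\rho)<f(\rho)/\rho\qquad\text{for }0<\rho\le M .
\end{equation}
Let $u_0:\R\to(-M,M)$ be the increasing solution of $-\ddot u_0=f(u_0)$ with $u_0(0)=0$. Its derivative decays exponentially. The next statement gathers Proposition 2.2 and Theorems 1.6 and 1.7 of \cite{CT2}.

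\begin{theorem}[\textbf{\cite{CT1,CT2}}]\label{known}
\begin{enumerate}
\item[(a)] Every bounded solution $w$ of \eqref{eq} vanishing on $\cC$ satisfies $|w|\le|u_0(z)|$.
\item[(b)] Every saddle solution satisfies $u-u_0(z)\to0$ uniformly as $|x|\to\infty$.
\item[(c)] There is a saddle solution with $u_s>0$ in $\{s>0\}$, $u_t<0$ in $\{t>0\}$, and $u_y>0$ in $\cO$. In particular $u_z\ge0$.
\end{enumerate}
\end{theorem}

All solutions in our theorems therefore take values in $[-M,M]$, and truncation at $\pm M$ does not increase the energy. So we may, and do, redefine $f$ outside $[-M,M]$ to be affine with slope $f'(M)$. Then $f$ is globally Lipschitz and
\begin{equation}\label{feven}
f'\text{ is even, and nonincreasing in }[0,\infty).
\end{equation}

We call a function \emph{invariant} if it depends only on $s$ and $t$. We write $w^*(x^1,x^2)=w(x^2,x^1)$. For invariant functions this is the reflection $z\mapsto-z$, to which the words even and odd will refer. For such functions, on $\{|z|<y\}$,
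\begin{gather*}
dx=c_m\,y^{n-2}\omega\,dy\,dz,\qquad \omega=(1-z^2/y^2)^{m-1},\\
\Delta=\partial_{yy}+\partial_{zz}+\frac{n-2}{y^2-z^2}(y\partial_y-z\partial_z).
\end{gather*}
The set $D_R=\{y<R\}$ is convex, and $B_R\subset D_R\subset B_{\sqrt2R}$. We put $\cO_R=\cO\cap D_R$. We also fix an even function $\chi\in C_c^\infty((-\frac12,\frac12))$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac14,\frac14]$.

Let $v$ be an invariant solution of $-\Delta v=f(v)+\eps$, with $\eps$ constant, and let $L_v=\Delta+f'(v)$. Then $v\in W^{3,p}_{\rm loc}$ for all $p<\infty$. Away from the axes $\{st=0\}$, differentiation gives
\begin{equation}\label{linst}
L_vv_s=\frac{m-1}{s^2}v_s,\qquad L_vv_t=\frac{m-1}{t^2}v_t .
\end{equation}
Equivalently,
\begin{equation}\label{linyz}
L_vv_y=\mu v_y-\nu v_z,\qquad L_vv_z=\mu v_z-\nu v_y,
\end{equation}
where
\[
\mu=(n-2)\frac{y^2+z^2}{(y^2-z^2)^2},\qquad \nu=(n-2)\frac{2yz}{(y^2-z^2)^2},\qquad |\nu|<\mu .
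\]

We use three standard facts. First, the axes have codimension $m\geq2$, so functions vanishing near them are dense in $H^1_0$ of any open set. Second, if $\psi>0$ on the support of $\xi$, then
\begin{equation}\label{picone}
\int|\nabla\xi|^2\,dx\ge\int\frac{-\Delta\psi}{\psi}\,\xi^2\,dx .
\end{equation}
Third, by Kato's inequality, subsolutions can be \emph{glued}. That is, if $w_1$ is a weak subsolution in $\Omega$ and $w_2$ is one in $\Omega'\subset\Omega$, with $w_2\le w_1$ on $\Omega\cap\partial\Omega'$, then the function equal to $\max(w_1,w_2)$ in $\Omega'$ and to $w_1$ elsewhere is a weak subsolution in $\Omega$.

\section{Asymptotic behavior of saddle solutions}

In this section $u$ is any saddle solution and $m\ge2$. The first two lemmas are a quantitative form of the maximum principle in $\cO$ of \cite{C}.

\begin{lemma}\label{coer}
There are $c_0,\delta_0>0$ such that $Q_u(\xi)\ge c_0\|\xi\|_{H^1}^2$ for every compactly supported Lipschitz function $\xi$ of one of the following types:
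\begin{enumerate}
\item[(i)] $\xi$ vanishes on $\cC$;
\item[(ii)] $\xi$ is supported in $\{y>2\}$ and vanishes on $\{z=-h\}$, for some $h\in[0,\delta_0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), by symmetry and density we may assume that $\xi$ is supported in $\cO\setminus\{t=0\}$. There $\Delta z\le0$. Using \eqref{picone} with $\psi=u$ and with $\psi=\sqrt z$, we get $Q_u(\xi)\ge\int a_i\xi^2$ for
\[
a_1=\frac{f(u)}u-f'(u)\geq 0,\qquad a_2=\frac1{4z^2}-f'(0).
\]
Choose $z_0>0$ with $a_2\ge1$ for $z\le z_0$. By Theorem~\ref{known}(b) and \eqref{conc}, both $u$ and $a_1$ have positive infimum in $\{z\ge z_0\}$. Hence $(1-\theta)a_1+\theta a_2\ge c>0$ for a small $\theta>0$, and $Q_u(\xi)\ge c\int\xi^2$. The $H^1$ bound follows because $f'$ is bounded.

In case (ii), consider the map $\Phi(x)=x-h\chi(z)\nabla z$. For small $h$ it is a diffeomorphism of $\{y>2\}$, within $Ch$ of the identity in $C^1$, and $\xi\circ\Phi$ is of type (i). Since $f'(u)$ is uniformly continuous, $|Q_u(\xi)-Q_u(\xi\circ\Phi)|\le o(1)\|\xi\|_{H^1}^2$ as $h\to0$. We conclude by decreasing $c_0$.
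\end{proof}

\begin{lemma}\label{agmon}
There are $\delta,C>0$ with the following property. Let $\rho\ge2$, $\eps\ge0$, and $0\le h\le\delta$. If $h>0$, assume that $\overline B_\rho(x_0)\subset\{y>2\}$. Let $\phi$ be Lipschitz in $B_\rho(x_0)$, with $0\le\phi\le2M$, $\phi=0$ on $\{z=-h\}$, and
\[
-\Delta\phi\le(f'(u)+\delta)\phi+\eps\qquad\text{weakly in }B_\rho(x_0).
\]
Then $\phi(x_0)\le C(\eps+e^{-\delta\rho/2})$.
\end{lemma}

\begin{proof}
We use Agmon's weight $\zeta=(e^{-\delta|x-x_0|}-e^{-\delta\rho})^+$, with $\delta\le\delta_0$. Testing the inequality with $\phi\zeta^2$ and applying Lemma~\ref{coer},
\[
c_0\int\phi^2\zeta^2\le Q_u(\phi\zeta)\le\int\big\{\phi^2|\nabla\zeta|^2+\delta\phi^2\zeta^2+\eps\phi\zeta^2\big\}.
\]
We have $|\nabla\zeta|^2\le2\delta^2(\zeta^2+e^{-2\delta\rho})$ in the ball. For $\delta$ small, we deduce $\int\phi^2\zeta^2\le C\eps^2+C\rho^ne^{-2\delta\rho}$. Since $\zeta\ge c$ in $B_1(x_0)$, the local bound for subsolutions \cite[Theorem 8.17]{GT} finishes the proof.
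\end{proof}

\begin{proposition}\label{asym}
Every bounded solution $w$ of \eqref{eq} vanishing on $\cC$ satisfies $|w|\le|u|$. In particular, the saddle solution is unique. Moreover,
\begin{equation}\label{expo}
|\nabla u|+|D^2u|\le Ce^{-c|z|}\qquad\text{in }\R^n,
\end{equation}
and, for $y$ large and $|z|\le y/2$,
\begin{equation}\label{rate}
|u_z-\dot u_0(z)|+|u_y|+|\nabla u_y|\le Cy^{-2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\phi=(w-u)^+$ in $\cO$ and $\phi=0$ elsewhere. By concavity, $-\Delta\phi\le f'(u)\phi$. Lemma~\ref{agmon} with $h=\eps=0$ and $\rho\to\infty$ gives $\phi=0$. Applying this to $\pm w$ and $\pm w^*$, we obtain $|w|\le|u|$.

By Theorem~\ref{known}(b), $\Delta(M-u)\ge c(M-u)$ where $z$ is large. Comparison with exponential barriers in the balls $B_{z/2}(x)$ gives $M-u\le Ce^{-cz}$ in $\cO$. Interior $W^{2,p}$ estimates for $M-u$, and then for $\partial_{x_i}u$, give \eqref{expo}.

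Finally, let $\phi=|u_0(z)-u|$. The functions $u$ and $u_0(z)$ have the same sign, and $|u|\le|u_0(z)|$. Hence, away from the axes,
\[
-\Delta\phi\le f'(u)\phi+\frac{(n-2)|z|\dot u_0(z)}{y^2-z^2}.
\]
At a point $x$ with $y\ge20$ and $|z|\le2y/3$, apply Lemma~\ref{agmon} in $B_{y/10}(x)$ with $h=0$ and $\eps=Cy^{-2}$. We get $|u-u_0(z)|\le Cy^{-2}$. Then $\Delta(u-u_0(z))=O(y^{-2})$ in this region, and interior gradient estimates bound the first two terms of \eqref{rate} for $|z|\le3y/5$. There $\Delta u_y=O(y^{-2})$ by \eqref{linyz}, and the bound on $\nabla u_y$ follows in the same way.
\end{proof}

From now on $u$ denotes the unique saddle solution. It has the properties of Theorem~\ref{known}(c).

\section{The Morse index in dimensions 4 and 6}

We reduce $Q_u$ first to invariant functions and then to functions of $y$. Both reductions hold for all $m\ge2$.

\begin{lemma}\label{symm}
Let $\xi\in H^1(\R^n)$, and let $\overline\xi$ be its average over $O(m)\times O(m)$. Then $Q_u(\xi)=Q_u(\overline\xi)+Q_u(\xi-\overline\xi)$ and $Q_u(\xi-\overline\xi)\ge0$.
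\end{lemma}

\begin{proof}
We may assume that $\xi$ is smooth, with compact support away from the axes. Let $\xi'$ be its average over the rotations of $x^1$. The functions $\xi_1=\xi-\xi'$, $\xi_2=\xi'-\overline\xi$, and $\overline\xi$ are $Q_u$-orthogonal because $u$ is invariant. By the Poincar\'e inequality on $S^{m-1}$,
\[
Q_u(\xi_1)\ge\int\Big\{(\partial_s\xi_1)^2+(\partial_t\xi_1)^2+\Big(\frac{m-1}{s^2}-f'(u)\Big)\xi_1^2\Big\}dx .
\]
This is nonnegative by \eqref{linst} and \eqref{picone} with $\psi=u_s$, applied for each fixed value of the angular variables. For $\xi_2$ we use $-u_t$.
\end{proof}

For fixed $y$, let $\langle a,b\rangle=\int_{-y}^yab\,\omega\,dz$, with norm $\|\cdot\|$. Set
\[
\psi=\chi(z/y)\,u_z,\qquad \sigma=\int_\R\dot u_0^2\,dz .
\]
For $|z|\le y/2$ we have $|\mu-(n-2)y^{-2}|+|\nu|\le C|z|y^{-3}$. Therefore \eqref{linyz}, \eqref{expo}, and \eqref{rate} give, for $y$ large,
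\begin{equation}\label{psi}
\begin{gathered}
\|\psi\sqrt\omega-\dot u_0\|_{L^2(\R)}+\|\psi_y\|+\|\psi\,\omega_y/\omega\|\le Cy^{-1},\\
\|L_u\psi-(n-2)y^{-2}\psi\|\le Cy^{-3}.
\end{gathered}
\end{equation}
In particular $\|\psi\|^2=\sigma+O(1/y)$. For $k\in\R$, define
\[
q_k(\eta)=\int\Big\{\Big(1+\frac ky\Big)\eta'^2-\Big(n-2-\frac ky\Big)\frac{\eta^2}{y^2}\Big\}y^{n-2}dy .
\]

\begin{lemma}\label{reduce}
There are $k,c_1,y_0>0$ with the following property. Let $\xi\in C^1_c(\{y>y_0\})$ be invariant, and write $\xi=\eta(y)\psi+\zeta$ with $\langle\zeta,\psi\rangle=0$ for each $y$. Then
\begin{align}
Q_u(\eta\psi)&\le c_m\sigma\,q_k(\eta),\label{upper}\\
Q_u(\xi)&\ge c_m\sigma\,q_{-k}(\eta)+c_1\int\zeta^2dx.\label{lower}
\end{align}
\end{lemma}

\begin{proof}
We claim that, for some $c_1>0$ and all large $y$,
\begin{equation}\label{fibre}
\|\zeta_z\|^2-\langle f'(u)\zeta,\zeta\rangle\ge2c_1\|\zeta\|^2\qquad\text{if }\langle\zeta,\psi\rangle=0 .
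\end{equation}
Otherwise there are $y_j\to\infty$ and $\zeta_j$ orthogonal to $\psi$, with $\|\zeta_j\|=1$, for which the left side has nonpositive upper limit. A subsequence converges locally uniformly, and weakly in $H^1_{\rm loc}$, to some $\zeta\in H^1(\R)$ with $\int\zeta^2\le1$. By \eqref{psi}, $\int\zeta\dot u_0=0$. Since $f'(u)-f'(M)\to0$ as $|z|\to\infty$, uniformly in $y$, passing to the limit gives
\[
\int_\R\{\dot\zeta^2-f'(u_0)\zeta^2\}\,dz+|f'(M)|\Big(1-\int_\R\zeta^2dz\Big)\le0 .
\]
The first integral is nonnegative and vanishes only on multiples of the ground state $\dot u_0$. So $\zeta$ is a nonzero multiple of $\dot u_0$, a contradiction.

By \eqref{fibre}, $Q_u(\zeta)\ge2c_1\int\zeta^2dx$. Denote the bilinear form of $Q_u$ by the same letter. Integrating by parts,
\begin{align*}
Q_u(\eta\psi)&=c_m\int\big\{\eta'^2\|\psi\|^2-\eta^2\langle\psi,L_u\psi\rangle\big\}y^{n-2}dy,\\
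Q_u(\eta\psi,\zeta)&=c_m\int\big\{\eta'\langle\psi,\zeta_y\rangle-\eta'\langle\psi_y,\zeta\rangle-\eta\langle L_u\psi,\zeta\rangle\big\}y^{n-2}dy .
\end{align*}
By \eqref{psi}, the first expression lies between $c_m\sigma q_{-k}(\eta)$ and $c_m\sigma q_k(\eta)$ for $k$ large. Differentiating $\langle\psi,\zeta\rangle=0$ gives $\langle\psi,\zeta_y\rangle=-\langle\psi_y+\psi\omega_y/\omega,\zeta\rangle$. Hence
\[
|Q_u(\eta\psi,\zeta)|\le C\int\Big(\frac{|\eta'|}y+\frac{|\eta|}{y^2}\Big)\|\zeta\|\,y^{n-2}dy .
\]
Young's inequality yields \eqref{lower}, after increasing $k$.
\end{proof}

\begin{lemma}\label{ode}
Let $n\in\{4,6\}$ and $R_0\geq1$. Let $a,b$ be continuous on $[R_0,\infty)$, with $|a|\le1/2$ and $|a|+|b|=O(1/y)$. Then, uniformly for $R>R_0$ and $0\le\lambda\le2$, the form
\[
\int_{R_0}^R\Big\{(1+a)\eta'^2-(n-2+b)\frac{\eta^2}{y^2}+\lambda\eta^2\Big\}y^{n-2}dy
\]
has index $\frac{\sqrt7}{2\pi}\log\min(R,\lambda^{-1/2})+O(1)$ on $H^1_0(R_0,R)$.
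\end{lemma}

\begin{proof}
By Sturm's theorem, the index is the number of zeros in $(R_0,R)$ of a nontrivial solution $\eta$ of the Euler--Lagrange equation with $\eta(R_0)=0$. For $y\ge C\lambda^{-1/2}$ the coefficient of $\eta^2$ is positive, so at most one zero lies there.

On the remaining interval, let $\tau=\log y$ and $p=(1+a)y\eta'$. Then
\[
\eta_\tau=\frac p{1+a},\qquad p_\tau=-(n-3)p-(n-2+b-\lambda y^2)\eta .
\]
Since \eqref{roots} has discriminant $-7$, the nonvanishing function $Z=p+\frac12(n-3+i\sqrt7)\eta$ satisfies
\[
Z_\tau/Z=\tfrac12\big(3-n+i\sqrt7\big)+O(|a|+|b|+\lambda y^2).
\]
The integral in $\tau$ of the error is bounded independently of $R$ and $\lambda$. Thus $\arg Z=\frac{\sqrt7}2\tau+O(1)$. The zeros of $\eta$ are the points where $\arg Z\in\pi\mathbb Z$, and at each of them $(\arg Z)_\tau=\sqrt7/(2+2a)>0$. The count follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{index}]
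For $R\ge1$ and $0\le\lambda\le1$, let $N(R,\lambda)$ be the index of $Q_u(\xi)+\lambda\int\xi^2$ on $C^1_c(D_R)$. We claim that
\begin{equation}\label{count}
N(R,\lambda)=\frac{\sqrt7}{2\pi}\log\min(R,\lambda^{-1/2})+O(1).
\end{equation}
By Lemma~\ref{symm}, only invariant functions matter. Fix $R_0>\max(1,y_0,2k)$ so large that $\sigma/2\le\|\psi\|^2\le2\sigma$ for $y\ge R_0$. We may assume $R>R_0$. The functions $\eta\psi$ with $\eta$ supported in $(R_0,R)$, together with \eqref{upper} and Lemma~\ref{ode}, give the lower bound in \eqref{count}.

For the upper bound, take smooth $\theta_1(y),\theta_2(y)$ with $\theta_1^2+\theta_2^2=1$, $\theta_2=0$ for $y\le R_0$, and $\theta_1=0$ for $y\ge2R_0$. If $R_0$ is large we can arrange that $P:=\theta_1'^2+\theta_2'^2\le c_1$. We have
\[
Q_u(\xi)+\lambda\int\xi^2=\sum_{i=1}^2\Big\{Q_u(\theta_i\xi)+\int(\lambda-P)(\theta_i\xi)^2\Big\}.
\]
The first summand is a form in $\theta_1\xi\in H^1_0(D_{2R_0})$, whose index is bounded independently of $R$ and $\lambda$. Write $\theta_2\xi=\eta\psi+\zeta$ as in Lemma~\ref{reduce}. By \eqref{lower}, the second summand is at least
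\[
c_m\sigma\Big\{q_{-k}(\eta)+\int\Big(\frac\lambda2-2P\Big)\eta^2y^{n-2}dy\Big\}.
\]
Lemma~\ref{ode} applies to this form, since $P$ has compact support. The index of a sum of forms is at most the sum of their indices, and \eqref{count} follows.

Part (a) is the case $\lambda=0$, because $D_{R/\sqrt2}\subset B_R\subset D_R$.

For (b), Proposition~\ref{asym} and \eqref{feven} give $Q_w\le Q_u$. The test functions used for the lower bound vanish in $D_{R_0}$, and we may choose $R_0$ with $K\subset D_{R_0}$.

For (c), let $R\to\infty$ in \eqref{count}. By the min-max principle, the spectrum below $-\lambda$ consists of $\frac{\sqrt7}{4\pi}\log(1/\lambda)+O(1)$ eigenvalues. This is equivalent to the stated bounds. If $\xi$ is an eigenfunction for $\lambda_j$, then $\xi-\overline\xi$ solves the same eigenvalue equation. As $\lambda_j<0$, it vanishes by Lemma~\ref{symm}.
\end{proof}

\section{Maximal solutions of a forced problem}

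In the rest of the paper $n=2m\ge8$. For $R\ge1$ and $0\le\eps\le1$ we consider
\begin{equation}\label{forced}
-\Delta v=f(v)+\eps\quad\text{in }D_R,\qquad v=u\quad\text{on }\partial D_R .
\end{equation}
A subsolution of \eqref{forced} is a function $w\in H^1(D_R)$ with $-\Delta w\le f(w)+\eps$ in $D_R$ and $w\le u$ on $\partial D_R$. Constants will not depend on $R$ or $\eps$.

\subsection{Existence of the maximal solution}
Let $M_\eps=M+\eps/|f'(M)|$. The function $f+\eps$ is positive in $(0,M_\eps)$ and negative in $(M_\eps,\infty)$.

\begin{lemma}\label{maxsol}
Problem \eqref{forced} has a solution $v=v_{R,\eps}$ that lies above every subsolution. It is invariant, belongs to $H^2(D_R)$, and is $C^2$ up to $\partial D_R\setminus\{st=0\}$. Moreover, $u\le v\le M_\eps$, $|\nabla v|\le C$, and $Q_v\ge0$ on $H^1_0(D_R)$.
\end{lemma}

\begin{proof}
Every subsolution $w$ satisfies $w\le M_\eps$, as we see by testing with $(w-M_\eps)^+$. The function $u$ is a subsolution, and $f(\rho)-f'(M)\rho$ is nondecreasing in $\R$. Hence the monotone iteration for the operator $-\Delta-f'(M)$, started at the supersolution $M_\eps$, decreases to an invariant solution $v$ and stays above every subsolution.

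Since $D_R$ is convex, $v-u\in H^2(D_R)$ by \cite[Theorem 3.2.1.2]{Gr}. Schauder estimates give $C^2$ regularity up to the smooth part of the boundary. Both $v-u$ and its Laplacian are uniformly bounded. If $\ell$ is the distance to a supporting hyperplane of $D_R$, comparison in $D_R\cap\{\ell<1\}$ gives $v-u\le C(2\ell-\ell^2)$. Thus $0\le v-u\le C\,{\rm dist}(\cdot,\partial D_R)$, and interior estimates give $|\nabla v|\le C$.

Suppose that the first Dirichlet eigenvalue of $-L_v$ were negative, with eigenfunction $\phi_1>0$. Then $v+\tau\phi_1$ would be a subsolution for small $\tau>0$, contrary to maximality.
\end{proof}

\subsection{Monotonicity properties}
Following \cite{LS}, we split $v$ into its odd and even parts,
\[
S=\frac{v-v^*}2,\qquad T=\frac{v+v^*}2 .
\]
Since $v\ge u$ and $u^*=-u$, we have
\begin{equation}\label{order}
-v^*\le u\le v\quad\text{and}\quad T\ge0\qquad\text{in }D_R .
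\end{equation}

\begin{lemma}\label{Sbound}
In $\cO_R$ we have $0\le S\le u$, and hence $|v^*|\le v$.
\end{lemma}

\begin{proof}
The function $v^*$ solves the same equation as $v$, and $v^*\le v$ on $\partial\cO_R$. Gluing $v^*|_{\cO_R}$ to $v$ produces a subsolution of \eqref{forced}. By maximality, $v^*\le v$ in $\cO_R$. Thus $S\geq0$ there, and $|v^*|\le v$ by \eqref{order}.

By \eqref{feven}, for $S\ge0$ the quantity $f(S+T)+f(S-T)$ is nonincreasing in $T\ge0$. Therefore
\[
-\Delta S=\tfrac12\{f(S+T)+f(S-T)\}\le f(S)\qquad\text{in }\cO_R,
\]
while $S=u$ on $\partial\cO_R$. Let $\phi=(S-u)^+$ in $\cO_R$, extended by zero. Concavity gives $-\Delta\phi\le f'(u)\phi$, so $Q_u(\phi)\le0$. By Lemma~\ref{coer}, $\phi=0$.
\end{proof}

\begin{proposition}\label{signs}
In $\cO_R\setminus\{t=0\}$ we have
\[
S_y\ge0,\qquad S_z\ge0,\qquad T_y\le0,\qquad T_z\le0 .
\]
\end{proposition}

\begin{proof}
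We start with the boundary part $\{y=R,\ 0<z<R\}$. There $S=u$ and $T=0$, so $S_z=u_z\ge0$ and $T_z=0$. Inside we have $S\le u$ and $T\ge0$, so $S_y\ge u_y\ge0$ and $T_y\le0$ on this part.

For pairs of invariant functions, consider the quadratic form
\[
\cQ(Y,Z)=Q_v(Y)+Q_v(Z)+\int_{D_R}\{\mu(Y^2+Z^2)-2\nu YZ\}\,dx .
\]
Note that $\mu=\frac{m-1}2(s^{-2}+t^{-2})$ and $m\ge4$. So $\mu$ is integrable in $D_R$, and $\cQ$ is continuous on $H^1_0(D_R)^2$ by Hardy's inequality. It is positive on every nonzero element of this space, because $Q_v\ge0$ and $|\nu|<\mu$. By Lemma~\ref{maxsol}, $v_y$ and $v_z$ are bounded and belong to $H^1(D_R)$. By \eqref{linyz} and density, the pair $(v_y,v_z)$ is $\cQ$-orthogonal to $H^1_0(D_R)^2$.

Denote odd and even parts by the subscripts $o$ and $e$. We identify $(Y,Z)$ with the quadruple
\[
p=(p_1,p_2,p_3,p_4)=(Y_o,-Y_e,Z_e,-Z_o)
\]
of $H^1$ functions on $\cO_R$. The only constraint is that $p_1=p_4=0$ on $\cC$. Put
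\[
V=\tfrac12\{f'(v)+f'(v^*)\},\qquad \kappa=\tfrac12\{f'(v^*)-f'(v)\},
\]
so that $f'(v)=V-\kappa$. Since $V,\mu$ are even and $\kappa,\nu$ are odd,
\begin{align*}
\frac12\cQ(p)={}&\int_{\cO_R}\sum_{i=1}^4\big\{|\nabla p_i|^2+(\mu-V)p_i^2\big\}dx\\
&-2\int_{\cO_R}\big\{\kappa(p_1p_2+p_3p_4)+\nu(p_1p_3+p_2p_4)\big\}dx .
\end{align*}
In $\cO_R$ we have $\nu\ge0$, and also $\kappa\ge0$ by Lemma~\ref{Sbound} and \eqref{feven}. Consequently the associated bilinear form $\mathcal B$ satisfies $\mathcal B(p^+,p^-)\le0$, where $p=p^+-p^-$ is the componentwise splitting into positive and negative parts.

The pair $(v_y,v_z)$ corresponds to $p=(S_y,-T_y,S_z,-T_z)$. By the first paragraph, $p^-$ corresponds to a pair in $H^1_0(D_R)^2$. Hence
\[
0=\mathcal B(p,p^-)=\mathcal B(p^+,p^-)-\cQ(p^-)\le-\cQ(p^-),
\]
and we conclude that $p^-=0$.
\end{proof}

\subsection{An integral estimate}
We measure how far $v$ is from being odd by
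\[
\Gamma=\int_{|v^*|}^{v}\big(f(\rho)+\eps\big)\,d\rho\ge0\qquad\text{in }\cO_R .
\]
For $\gamma\in[\alpha,\beta]$, the odd weight
\[
W_\gamma=\frac z{y^{\gamma+2}}\Big\{(\gamma-\alpha)(\beta-\gamma)+(n-2)(\gamma-1)\frac{z^2}{y^2-z^2}\Big\}
\]
is positive in $\cO$. This is where we need \eqref{roots} to have real roots.

\begin{proposition}\label{virial}
For every $\gamma\in[\alpha,\beta]$,
\[
\int_{\cO_R}W_\gamma\,\Gamma\,dx\le C\eps R^{n-1-\gamma}.
\]
\end{proposition}

\begin{proof}
Consider the vector field
\[
X=X^y\partial_y+X^z\partial_z=\gamma zy^{-\gamma-1}\partial_y+y^{-\gamma}\partial_z .
\]
It satisfies $\partial_zX^z=0$, $\partial_yX^z+\partial_zX^y=0$, and $\partial_yX^y=-\gamma(\gamma+1)zy^{-\gamma-2}$. Its divergence in $\R^n$ is
\[
\dv X=-\gamma(\gamma+1)zy^{-\gamma-2}+\frac{(n-2)(\gamma-1)zy^{-\gamma}}{y^2-z^2}=W_\gamma ,
\]
because $(n-2)(\gamma-1)-\gamma(\gamma+1)=(\gamma-\alpha)(\beta-\gamma)$. Let
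\[
E=\tfrac12|\nabla v|^2+G(v)-\eps v,\qquad J=(X\cdot\nabla v)\nabla v-EX .
\]
The equation for $v$ gives $\dv J=\nabla v\cdot DX\,\nabla v-E\dv X$, that is,
\[
\dv J=-\gamma(\gamma+1)zy^{-\gamma-2}v_y^2-W_\gamma E .
\]
We integrate over $\{\tau<y<R,\ |z|<(1-\tau)y\}$ and let $\tau\to0$. Since $\gamma<n-3$, the function $\dv J$ is integrable. Since $y^{n-2}\omega|J|\le Cy^{n-2-\gamma}\omega$, only the flux through $\{y=R\}$ survives. Thus
\begin{equation}\label{flux}
\int_{D_R}\dv J\,dx=\int_{\partial D_R}\big\{X^zv_yv_z+X^y(v_y^2-E)\big\}.
\end{equation}

On the left side, only the odd parts of $v_y^2$ and $E$ contribute. By Proposition~\ref{signs} and the oddness of $f$, in $\cO_R$ we have
\begin{gather*}
(v_y^2)_o=2S_yT_y\le0,\\
E_o=S_yT_y+S_zT_z-\frac12\int_{v^*}^v(f(\rho)+\eps)\,d\rho\le-\frac\Gamma2 .
\end{gather*}
Hence the left side of \eqref{flux} is at least $\int_{\cO_R}W_\gamma\Gamma\,dx$.

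On the right side, only the even part of the integrand contributes. On $\partial D_R$ the function $v=u$ is odd, while $v_z=u_z$ and $G(v)$ are even. For $z>0$, this even part is therefore
\[
X^zu_zT_y+X^y(S_yT_y+\eps u)\le\eps X^yu\le\gamma M\eps R^{-\gamma}.
\]
The area of $\partial D_R$ is $CR^{n-1}$, and the estimate follows.
\end{proof}

\section{Minimality in dimensions $2m\ge8$}

We first use Proposition~\ref{virial} without forcing.

\begin{proof}[Proof of minimality and of part (a) of Theorem~\ref{minim}]
Let $v=v_{R,0}$. By Proposition~\ref{virial}, $\Gamma=0$, that is, $v=|v^*|$ in $\cO_R$. The functions $-v^*\le v$ solve the same equation, so either they coincide or $-v^*<v$ in all of $D_R$. In the second case $v=v^*$ in $\cO_R$, which contradicts the boundary condition. So they coincide, and \eqref{order} gives
\[
v_{R,0}=u .
\]

Given $w$ as in (a), take $R$ with $\Omega\subset D_R$ and glue $w$ to $u$. The result is a subsolution of \eqref{forced} with $\eps=0$, so $w\le u$. If $w$ is a supersolution, we apply this to $-w^*$.

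Finally, $\cE(\cdot,D_R)$ has a minimizer in $u+H^1_0(D_R)$ with values in $[-M,M]$. It solves the equation, and hence equals $u$ by (a). Since $R$ is arbitrary, $u$ is a global minimizer.
\end{proof}

The energy gap comes from a bound on the response of $v$ to the forcing.

\begin{lemma}\label{response}
There are $R_1,C_0\geq 1$ such that, for $R\ge R_1$ and $0\le\eps\le1$,
\[
\int_{D_R}(v_{R,\eps}-u)\,dx\le C_0\eps R^{n+1}.
\]
\end{lemma}

\begin{proof}
Since $S$ and $u$ are odd, the integral equals $2\int_{\cO_R}T$. For $\gamma=(\alpha+\beta)/2$ we have $W_\gamma\ge czR^{-\gamma-2}$ in $\cO_R$. So Proposition~\ref{virial} gives
\[
I:=\int_{\cO_R}z\,\Gamma\,dx\le C\eps R^{n+1},
\]
and it suffices to show that $\int_{\cO_R}T\le C(I+\eps R^n)$.

Write $\tilde v=-v^*$, so that $2T=v-\tilde v$. Fix $0<\ell_0<\ell_1<\ell_2<M$ with $f'(\ell_0)<0$, and $z_1\ge1$ with $u\ge\ell_2$ in $\{z\ge z_1\}$. Consider the following subsets of $\cO_R$:
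\[
A=\{z>z_1,\ \tilde v<\ell_0\},\qquad N=\{z\le z_1\},\qquad N'=\{z_1<z<z_1+1\}.
\]

\emph{Step 1: $|A|\le CI$.} Let $\Phi\ge0$ be smooth, with $\Phi=1$ on $(-\infty,\ell_0]$ and $\Phi=0$ on $[\ell_1,\infty)$. The field $Y=(z-z_1)^+\partial_s$ has $\dv Y\ge1/\sqrt2$ in $\{z>z_1\}$. Also, $\Phi(\tilde v)Y$ vanishes on $\partial D_R$, where $\tilde v=u$. By the gradient bound of Lemma~\ref{maxsol},
\[
\frac{|A|}{\sqrt2}\le\int_{D_R}\Phi(\tilde v)\dv Y=-\int_{D_R}\Phi'(\tilde v)\,Y\cdot\nabla\tilde v
\le C\int_{\{z>z_1,\ \ell_0\le\tilde v\le\ell_1\}}z .
\]
On the last set $v\ge\ell_2$, so $\Gamma\ge\int_{\ell_1}^{\ell_2}f>0$. This proves the step.

\emph{Step 2: $\int_{N'}T\le CI$.} In $N'\setminus A$ we have $\ell_0\le\tilde v\le u\le u_0(z_1+1)<M$. Since $f>0$ in $(0,M)$ and $T$ is bounded, it follows that $\Gamma\ge cT$ there. On $A$ we use Step 1.

\emph{Step 3: $\int_NT\le C(I+\eps R^{n})$.} The function $T\ge0$ satisfies
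\begin{equation}\label{eqT}
-\Delta T=\tfrac12\{f(v)-f(\tilde v)\}+\eps=a(x)T+\eps,\qquad |a|\le C .
\end{equation}
Let $y_1=2z_1+3$ and $R_1=y_1+2$. Take $(y,z)\in N$ with $y\ge y_1$. Points of $\overline D_{R-1}$ are at distance at least $1$ from $\partial D_R$. So Proposition~\ref{signs} and Harnack's inequality give
\[
T(y,z)\le T(y-1,0)\le C\{T(y-1,z')+\eps\}\qquad\text{for all }z'\in(z_1,z_1+1).
\]
The volume densities at $(y,z)$ and at $(y-1,z')$ are comparable. Hence $\int_{N\cap\{y\ge y_1\}}T\le C\int_{N'}T+C\eps R^{n}$. Harnack's inequality in the fixed domain $D_{R_1}$ bounds $\int_{N\cap\{y<y_1\}}T$ by the same quantity. Now use Step 2.

\emph{Step 4.} In $\cO_R\setminus(A\cup N)$ we have $v\ge\tilde v\ge\ell_0$, so $a\le f'(\ell_0)<0$ in \eqref{eqT}. Since $T$ is even, $2\int_{\cO_R}\Delta T=\int_{\partial D_R}T_y\le0$. Integrating \eqref{eqT} over $\cO_R$, we obtain
\[
\int_{\cO_R}T\le C\int_{A\cup N}T+C\eps R^n\le C(I+\eps R^n).\qedhere
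\]
\end{proof}

\begin{proof}[Proof of part (b) of Theorem~\ref{minim}]
We extend $w$ by $u$, assume without loss of generality that $R\ge R_1$, and write $\cE=\cE(\cdot,D_R)$. We have
\[
\cE(w)+\cE(u)=\cE(\max(w,u))+\cE(\min(w,u)).
\]
By this identity and the symmetry $w\mapsto-w^*$, it is enough to treat $w\ge u$.

For $0\le\eps\le1$, let $w_\eps$ minimize $\cE(\varphi)-\eps\int(\varphi-u)$ among $\varphi\in u+H^1_0(D_R)$. It solves \eqref{forced}, so $w_\eps\le v_{R,\eps}$. Also $\cE(w_\eps)\ge\cE(u)$. By Lemma~\ref{response},
\[
\cE(w)-\eps\int(w-u)\ge\cE(w_\eps)-\eps\int(w_\eps-u)\ge\cE(u)-C_0\eps^2R^{n+1}.
\]
Choose $\eps=(2C_0R^{n+1})^{-1}\int(w-u)$. This is at most $1$ if $C_0$ is taken large, since $\int(w-u)\le CR^n$. We obtain \eqref{gap}.

To see that the power of $R$ is optimal, take $w=u+\tau\xi$ with $\xi=\eta(y/R)\psi$ and a fixed nonzero $\eta\in C^1_c((\frac14,\frac12))$, and let $\tau\to0$. For $R$ large, \eqref{upper} gives $Q_u(\xi)\le CR^{n-3}$, while $\int|\xi|\ge cR^{n-1}$.
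\end{proof}

\section{Uniqueness among solutions asymptotic to the cone}

We now use Proposition~\ref{virial} with $\gamma=\beta$, for which $n-1-\gamma=\alpha+2$.

\begin{lemma}\label{conv}
If $R_j\to\infty$ and $\eps_jR_j^{\alpha+2}\to0$, then $v_j:=v_{R_j,\eps_j}\to u$ locally uniformly.
\end{lemma}

\begin{proof}
By Proposition~\ref{virial}, the corresponding functions $\Gamma_j$ satisfy
\begin{equation}\label{tozero}
\int_{\cO_{R_j}}W_\beta\,\Gamma_j\,dx\to0 .
\end{equation}
The $v_j$ are uniformly bounded and Lipschitz. Let $v$ be the limit of a subsequence. It solves \eqref{eq}, and $-v^*\le u\le v\le M$. By \eqref{tozero} and Fatou's lemma, $v=|v^*|$ in $\cO$.

Suppose that $v\not\equiv u$. Then $-v^*<v$ everywhere, by the strong maximum principle. Hence $v^*=v\ge u$ in $\cO$. Choose $y_2\ge1$ with $u\ge3M/4$ in $\{z\ge y_2/4\}$, and consider the segments
\[
\{z=\tau y,\ y_2\le y\le R_j\},\qquad \tfrac14\le\tau\le\tfrac12 .
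\]
On each of them $v_j\ge3M/4$. For $j$ large, $v_j^*\ge M/2$ at the inner endpoint, whereas $v_j^*=-u\le-3M/4$ at the outer one. By the Lipschitz bound, $|v_j^*|\le M/2$ for $y$ in a set of measure at least $c>0$. On this set $\Gamma_j\ge\int_{M/2}^{3M/4}f>0$. In the region covered by the segments,
\[
W_\beta\,dx\ge c\,y^{n-2-\beta}dy\,d\tau\ge c\,dy\,d\tau .
\]
This contradicts \eqref{tozero}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{liou}]
\emph{Step 1: $w-u\to0$ uniformly at infinity.} We follow the compactness argument of \cite[Section 4]{CT2}. It rests on two classical results on solutions with values in $[0,M]$. In $\R^n$, the only ones are $0$ and $M$ \cite{AW}. In $\{x_n>0\}$ with zero boundary values, the only ones are $0$ and $u_0(x_n)$ \cite{An}.

By \eqref{conc} and \eqref{picone}, $w$ is stable in every open set where it does not vanish. On the other hand, $0$ is unstable in large balls. Let $|x_j|\to\infty$, and pass to subsequences. If $z(x_j)\to\pm\infty$, the limit of $w(x_j+\cdot)$ has a sign and is stable, so it is $\pm M$. If $z(x_j)$ is bounded, then $z(x_j+\cdot)$ converges locally uniformly to an affine function $\ell$ with $|\nabla\ell|=1$. The limit of $w(x_j+\cdot)$ is then nonnegative in $\{\ell>0\}$, nonpositive in $\{\ell<0\}$, and stable in each of these half-spaces. So it equals $u_0(\ell)$. Thus $w-u_0(z)\to0$, and the step follows from Theorem~\ref{known}(b).

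\emph{Step 2: displacing $u$ in an annulus.} For $R$ large, let
\[
h=R^{-\alpha-1}+\sup_{r\ge R}d(r),\qquad\text{so that }hR^\alpha\to0\text{ as }R\to\infty .
\]
Fix $\theta\in C_c^\infty((1,6))$ with $\theta=1$ on $[2,5]$. Define
\[
\hat u(y,z)=u(y,z+g),\qquad g=h\,\theta(y/R)\chi(z/R).
\]
Let $b(y,z)=\frac{n-2}{y^2-z^2}(y,-z)$. With the derivatives of $u$ evaluated at $(y,z+g)$, we have
\begin{align*}
\Delta\hat u+f(\hat u)={}&2g_yu_{yz}+(2g_z+|\nabla g|^2)u_{zz}+u_z\Delta g\\
&+\{b(y,z)-b(y,z+g)\}\cdot(u_y,u_z).
\end{align*}
On the support of $g$ we have $|z|+|g|\le y/2$, $|\nabla g|\le Ch/R$, $|\Delta g|\le Ch/R^2$, and $|b(y,z)-b(y,z+g)|\le Ch/R^2$. We bound $u_{yz}$ by \eqref{rate}. The function $g_z$ vanishes unless $|z|\ge R/4$, and there $u_{zz}$ is exponentially small by \eqref{expo}. Therefore
\begin{equation}\label{almost}
|\Delta\hat u+f(\hat u)|\le ChR^{-2}\qquad\text{in }\R^n .
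\end{equation}

\emph{Step 3: comparison in the annulus.} Let $\phi=(w-\hat u)^+$ in $\{2R<y<5R\}$. On $\{z=-h\}$ we have $w<0=\hat u$, so $\phi$ vanishes there. By Step 1, \eqref{almost}, and the uniform continuity of $f'$, for $R$ large we have
\[
-\Delta\phi\le(f'(u)+\delta)\phi+ChR^{-2},
\]
with $\delta$ as in Lemma~\ref{agmon}. We apply that lemma with $\rho=R$. Since $e^{-\delta R/2}\le hR^{-2}$ for $R$ large, we get
\[
w-\tau\le\hat u\quad\text{in }\{3R\le y\le4R\},\qquad\text{where }\tau=ChR^{-2}.
\]

\emph{Step 4: conclusion.} Let $\eps=C'hR^{-2}$, with $C'$ a large constant. Then $\hat u$ and $w-\tau$ both satisfy $-\Delta\varphi\le f(\varphi)+\eps$. By Step 3 we may glue $(w-\tau)|_{D_{4R}}$ to $\hat u$. The result equals $u$ on $\partial D_{6R}$, so it is a subsolution of \eqref{forced} in $D_{6R}$. Hence
\[
w-\tau\le v_{6R,\eps}\qquad\text{in }D_{4R}.
\]
As $R\to\infty$ we have $\tau\to0$ and $\eps R^{\alpha+2}=C'hR^\alpha\to0$. Lemma~\ref{conv} gives $w\le u$ in $\R^n$. The solution $-w^*$ satisfies the same hypotheses as $w$, so $-w^*\le u$, that is, $w\ge u$.
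\end{proof}

\end{document}
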